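\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbf T}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\overline{\mathrm{VMO}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of well-posedness for the harmonic map heat flow and the liquid crystal flow with rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.~Wang's local and global well-posedness theorems for (i) the harmonic map heat flow into a compact manifold with data in $\BMO$, and (ii) the nematic liquid crystal flow with data in $\BMO^{-1}\times\BMO$. One chain rule for the heat semigroup yields the estimate of the data, the linear estimate and the manifold constraint. The Koch--Tataru estimate for the velocity follows from the same linear estimate.
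\end{abstract}

\section{Introduction}

Let $N\subset\R^l$ be a smooth compact submanifold without boundary, with second fundamental form $A$. The harmonic map heat flow starting from $u_0:\R^n\to N$ is the problem
\begin{equation}\label{hm}
u_t-\Delta u=A(u)(\nabla u,\nabla u)\quad\text{in }\R^n\times(0,T),\qquad u|_{t=0}=u_0 .
\end{equation}
The flow goes back to Eells--Sampson \cite{ES}. Smooth solutions may blow up \cite{CDY}, while global weak solutions were constructed by Chen--Struwe \cite{CS}. For rough data, Koch--Lamm \cite{KL1} adapted the method of Koch--Tataru \cite{KT} for the Navier--Stokes equations and solved \eqref{hm} for small $L^\infty$ perturbations of uniformly continuous maps. Wang \cite{W} then treated data of small mean oscillation, both for \eqref{hm} and for the liquid crystal flow. The purpose of this paper is to prove his theorems more simply.

We begin with the spaces. Below, $0<R\le\infty$ and $T=R^2$. If $R=\infty$, the subscripts $R$ and $T$ may be dropped, and $r,t$ range over $(0,\infty)$. The mean of $F$ over a set $E$ is $F_E$.

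\begin{definition}
$\BMO_R$ consists of the $F\in L^1_{\rm loc}(\R^n)$ for which
\[
[F]_{\BMO_R}=\sup_{x\in\R^n,\ 0<r\le R}\ r^{-n}\int_{B_r(x)}|F-F_{B_r(x)}|<\infty .
\]
We write $F\in\VMO$ if $[F]_{\BMO_R}\to0$ as $R\to0$.
\end{definition}

\begin{definition}
$\BMO_R^{-1}$ consists of the distributions $v=\sum_i\partial_iF_i$ with $F_i\in\BMO_R$, and $\|v\|_{\BMO_R^{-1}}$ is the infimum of $\sum_i[F_i]_{\BMO_R}$ over these representations. We write $v\in\VMO^{-1}$ if $\|v\|_{\BMO^{-1}_R}\to0$ as $R\to0$. Vector fields are treated componentwise.
\end{definition}

Put $P_r(x)=B_r(x)\times(0,r^2)$. Let $Z_T$ be the space of functions $g$ on $\R^n\times(0,T]$ with
\[
\|g\|_{Z_T}=\sup_{0<t\le T}\sqrt t\,\|g(t)\|_\infty+\sup_{x\in\R^n,\ 0<r\le R}\Big(r^{-n}\int_{P_r(x)}|g|^2\Big)^{1/2}<\infty ,
\]
and let $X_T$ be the space of bounded $u$ with $\|u\|_{X_T}:=\|\nabla u\|_{Z_T}<\infty$. We denote the heat semigroup by $H_t$ and its kernel by $G_t$, and set
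\[
\tilde u_0(t)=H_tu_0,\qquad \bS f(t)=\int_0^tH_{t-s}f(s)\,ds .
\]
As in \cite{W}, a solution of \eqref{hm} is an $N$-valued map $u\in X_T$ with $u=\tilde u_0+\bS\big(A(u)(\nabla u,\nabla u)\big)$.

\begin{theorem}[local well-posedness]\label{t1}
There are $\epsilon_0,C_0>0$, depending only on $n$ and $N$, with the following property. If $0<R<\infty$ and $u_0:\R^n\to N$ satisfies $[u_0]_{\BMO_R}\le\epsilon_0$, then \eqref{hm} has a solution $u\in X_{R^2}$ with
\[
\|u\|_{X_{R^2}}\le C_0[u_0]_{\BMO_R},
\]
and there is no other solution with $\|u\|_{X_{R^2}}\le C_0\epsilon_0$. In particular, this applies for some $R>0$ to every $N$-valued $u_0\in\VMO$.
\end{theorem}

\begin{theorem}[global well-posedness]\label{t2}
If $u_0:\R^n\to N$ satisfies $[u_0]_{\BMO}\le\epsilon_0$, then \eqref{hm} has exactly one global solution with $\|u\|_X\le C_0\epsilon_0$. It satisfies $\|u\|_X\le C_0[u_0]_{\BMO}$.
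\end{theorem}

The second problem is the simplified Ericksen--Leslie system for nematic liquid crystals (see \cite{LL,LLW}). Its unknowns are a velocity $u$ with values in $\R^n$, a pressure $P$ and a director $d$ with values in $S^2$:
\begin{equation}\label{lc}
\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla P&=-\nabla\cdot(\nabla d\otimes\nabla d),&\qquad \nabla\cdot u&=0,\\
d_t+u\cdot\nabla d-\Delta d&=|\nabla d|^2d,& (u,d)|_{t=0}&=(u_0,d_0).
\end{aligned}
\end{equation}
Here $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Let $\bP$ be the Leray projection. Again following \cite{W}, a solution is a pair $(u,d)\in Z_T\times X_T$ with $|d|=1$ and
\begin{equation}\label{mild}
\begin{aligned}
u(t)&=\tilde u_0(t)-\int_0^tH_{t-s}\bP\nabla\cdot(u\otimes u+\nabla d\otimes\nabla d)(s)\,ds,\\
d&=\tilde d_0+\bS\big(|\nabla d|^2d-u\cdot\nabla d\big).
\end{aligned}
\end{equation}

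\begin{theorem}\label{t3}
There are $\epsilon_0,C_0>0$, depending only on $n$, with the following property. Let $0<R<\infty$, $\nabla\cdot u_0=0$, $d_0:\R^n\to S^2$, and
\[
a:=\|u_0\|_{\BMO_R^{-1}}+[d_0]_{\BMO_R}\le\epsilon_0 .
\]
Then \eqref{lc} has a solution with $\|u\|_{Z_{R^2}}+\|d\|_{X_{R^2}}\le C_0a$, and there is no other solution for which this sum is at most $C_0\epsilon_0$. In particular, this applies for some $R>0$ to all such data in $\VMO^{-1}\times\VMO$.
\end{theorem}

\begin{theorem}\label{t4}
If $\nabla\cdot u_0=0$, $d_0:\R^n\to S^2$ and $a:=\|u_0\|_{\BMO^{-1}}+[d_0]_{\BMO}\le\epsilon_0$, then \eqref{lc} has exactly one global solution with $\|u\|_Z+\|d\|_X\le C_0\epsilon_0$. It satisfies $\|u\|_Z+\|d\|_X\le C_0a$.
\end{theorem}

We keep the contraction scheme of \cite{KT,KL1,W}. In \cite{W} it rests on four separate arguments:
\begin{enumerate}
\item[(i)] the Carleson measure characterizations of $\BMO_R$ and $\BMO_R^{-1}$, which are quoted;
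\item[(ii)] a linear estimate for $\bS$, proved by decomposing the integrals for $\bS f$ and $\nabla\bS f$ and by a localized energy inequality;
\item[(iii)] a proof that $u$ stays in $N$, by an estimate of $\dist(\tilde u_0,N)$, a maximum principle and a continuation in time;
\item[(iv)] the Koch--Tataru estimate for the velocity, which is quoted.
\end{enumerate}
The survey \cite{KL2} outlines extensions to more general equations, also based on Carleson norms, kernel bounds and energy estimates. Another proof of (iv), through tent spaces, maximal regularity and Hardy spaces, is due to Auscher--Frey \cite{AF}.

Here we measure a source term $f$ by its own heat potential $\bS|f|$. Then (i), (ii) and (iii) come from a single formula for $\Phi(w)$, where $w=\tilde w_0+\bS f$. We take $\Phi(y)=|y|^2$ for (i) and (ii), and a truncated squared distance to $N$ for (iii). No information on the distance from $\tilde u_0$ to $N$ is needed. Finally, (iv) is deduced from (ii) by a cut-off at fixed time. Beyond basic facts about the heat equation, the Fourier transform and tubular neighborhoods, we quote only the John--Nirenberg inequality.

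Several ingredients are borrowed. Combining the norm $\sup\bS|g|^2$ with the chain rule for $|y|^2$ is the analytic counterpart of Tevzadze's $\BMO$-martingale argument for quadratic backward stochastic equations with small bounded data \cite[Proposition 1]{T}. The variance used below is the heat analogue of Garsia's norm \cite[Chapter VI]{G}, and \eqref{var} is standard semigroup calculus \cite{BGL}. The boundedness of $\bS|f|$ also underlies the original proof of (iv); see the account in \cite{LR}. Restarting Duhamel's formula at $t/2$ is a common device, used for instance in \cite{KK}. The squared distance is the subsolution used in \cite{W}, and its differential identities are as in \cite{AS}. Chen--Ye \cite{CY} use a truncated version to keep a backward stochastic equation on $N$. The absorption that ends Lemma \ref{inv} is that of Khas'minskii's lemma \cite{Kh}.

Section 2 contains the chain rule and the estimate of the data. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and Theorems \ref{t3} and \ref{t4} in Section 4. Constants, including those implicit in $\lesssim$ and $\approx$, depend only on the dimensions and on $N$, and never on $R$.

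\section{Preliminary results}

Let $Y_T$ be the space of measurable, scalar or vector valued $f$ on $\R^n\times(0,T]$ with
\[
\|f\|_*=\sup_{0<t\le T}t\,\|f(t)\|_\infty+\sup_{\R^n\times(0,T]}\bS|f|<\infty .
\]
It is complete by Fatou's lemma. The variance of $F$ with respect to the heat kernel is
\[
\Var_tF(x)=H_t|F|^2(x)-|H_tF(x)|^2=\frac12\iint|F(y)-F(z)|^2\,G_t(x-y)G_t(x-z)\,dy\,dz .
\]
The first lemma compares these quantities with those of the introduction. It uses the John--Nirenberg inequality \cite{JN} in the following form: for every cube $Q$, with $Q'$ ranging over its subcubes,
\[
\Big(\frac1{|Q|}\int_Q|F-F_Q|^2\Big)^{1/2}\lesssim\sup_{Q'}\frac1{|Q'|}\int_{Q'}|F-F_{Q'}| .
\]

\begin{lemma}\label{cubes}
{\rm(a)} $\||g|^2\|_*\approx\|g\|_{Z_T}^2$. \quad {\rm(b)} $\Var_tF\lesssim[F]_{\BMO_R}^2$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Fix $(x,t)$, and tile $\R^n$ by the cubes $Q_k$, $k\in\mathbb Z^n$, with side $\ell=\sqrt{t/n}$ and center $x+\ell k$. For $0\le s\le t/2$ and some $c=c(n)>0$,
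\begin{equation}\label{gauss}
G_{t-s}(x-\cdot)\lesssim t^{-n/2}e^{-c|k|^2}\ \text{ on }Q_k,\qquad G_{t-s}(x-\cdot)\gtrsim t^{-n/2}\ \text{ on }B_{\sqrt t}(x).
\end{equation}

(a) The times $s\in(t/2,t)$ contribute at most $C\sup_s s\|g(s)\|_\infty^2$ to each of $\bS|g|^2(x,t)$ and $t^{-n/2}\int_{P_{\sqrt t}(x)}|g|^2$. For the times $s\le t/2$, the two bounds \eqref{gauss} give the two inequalities, since $Q_k\times(0,t/2)\subset P_{\sqrt t}(x+\ell k)$.

(b) Let $b=[F]_{\BMO_R}$. Every subcube of a tile, and every union of two tiles with a common face, lies in a ball of comparable volume and of radius at most $R$. Hence the means of $F$ over neighboring tiles differ by at most $Cb$, and the John--Nirenberg inequality gives
\[
\frac1{|Q_k|}\int_{Q_k}|F-F_{Q_0}|^2\lesssim(1+|k|)^2b^2 .
\]
In particular $F$ has polynomial growth in the mean. Summing with \eqref{gauss} for $s=0$, we get $\Var_tF(x)\le H_t|F-F_{Q_0}|^2(x)\lesssim b^2$.
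\end{proof}

By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{prod}
\big\||g|\,|h|\big\|_*\lesssim\|g\|_{Z_T}\|h\|_{Z_T}.
\end{equation}

Now let $w_0\in L^\infty$, $f\in Y_T$ and $w=\tilde w_0+\bS f$. The definition of the norm gives $|w|\le\|w_0\|_\infty+\|f\|_*$. For $0<\tau<t$ we have
\begin{equation}\label{restart}
w(t)=H_{t-\tau}w(\tau)+\int_\tau^tH_{t-s}f(s)\,ds,
\end{equation}
so $w$ is continuous for $t>0$. Taking $\tau=t/2$ and using $\|\nabla H_s\phi\|_\infty\lesssim s^{-1/2}\|\phi\|_\infty$, we find
\begin{equation}\label{grad}
\|\nabla w(t)\|_\infty\lesssim\frac{\|w(t/2)\|_\infty}{\sqrt t}+\int_{t/2}^t\frac{\|f\|_*}{s\sqrt{t-s}}\,ds\lesssim\frac{\|w_0\|_\infty+\|f\|_*}{\sqrt t}.
\end{equation}
For a bilinear map $B$, we write $B(\nabla w,\nabla w)=\sum_iB(\partial_iw,\partial_iw)$.

\begin{lemma}[chain rule]\label{chain}
For $w$ as above and every smooth real function $\Phi$,
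\begin{equation}\label{ito}
\Phi(w)=H_t\Phi(w_0)+\bS\big(\nabla\Phi(w)\cdot f-D^2\Phi(w)(\nabla w,\nabla w)\big),
\end{equation}
where the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $h$ be the function to which $\bS$ is applied. On $\R^n\times[\tau,t]$ the functions $w$, $\nabla w$ and $f$ are bounded, and $w_t-\Delta w=f$. Mollifying $w$ and using the ordinary chain rule shows that $(\partial_t-\Delta)\Phi(w)=h$ in distributions. Bounded solutions of the heat equation are unique, so
\[
\Phi(w(t))=H_{t-\tau}\Phi(w(\tau))+\int_\tau^tH_{t-s}h(s)\,ds .
\]
As $\tau\to0$, dominated convergence gives, at every point,
\[
H_{t-\tau}|w(\tau)-w_0|\le H_{t-\tau}|H_\tau w_0-w_0|+\int_0^\tau H_{t-s}|f(s)|\,ds\longrightarrow0 .
\]
Since $\Phi$ is Lipschitz on bounded sets, $H_{t-\tau}\Phi(w(\tau))\to H_t\Phi(w_0)$. For $\Phi(y)=|y|^2$, monotone convergence now shows that $\bS|\nabla w|^2<\infty$. For general $\Phi$ we have $|h|\le C_{\Phi,w}(|f|+|\nabla w|^2)$, and \eqref{ito} follows by dominated convergence.
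\end{proof}

\begin{lemma}\label{data}
$\|\nabla\tilde F\|_{Z_T}\lesssim[F]_{\BMO_R}$. Consequently $\|\tilde v\|_{Z_T}\lesssim\|v\|_{\BMO_R^{-1}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{cubes} it is enough to show, for scalar $F$, that
\begin{equation}\label{var}
t\,|\nabla\tilde F|^2\le\bS|\nabla\tilde F|^2\le\tfrac12\Var_tF .
\end{equation}
For the first inequality, integrate Jensen's inequality $|\nabla\tilde F(t)|^2\le H_{t-s}|\nabla\tilde F(s)|^2$ over $0<s<t$. If $F$ is bounded, the second is an equality: it is \eqref{ito} with $\Phi(y)=y^2$ and $f=0$. In general, truncate $F$ at heights $\pm m$, which does not increase the variance, and let $m\to\infty$ using Fatou's lemma. The last assertion follows because $v=\sum_i\partial_iF_i$ gives $\tilde v=\sum_i\partial_i\tilde F_i$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{lemma}\label{lin}
For $f\in Y_T$ we have $\|\bS f\|_\infty+\|\nabla\bS f\|_{Z_T}\lesssim\|f\|_*$.
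\end{lemma}

\begin{proof}
Let $w=\bS f$, so that $|w|\le\|f\|_*$. By \eqref{ito} with $\Phi(y)=|y|^2$ and $w_0=0$,
\[
\bS|\nabla w|^2=\bS(w\cdot f)-\tfrac12|w|^2\le\|f\|_*^2 .
\]
Combine this with \eqref{grad} and Lemma \ref{cubes}(a).
\end{proof}

Near $N$, the function $\frac12\dist(\cdot,N)^2$ is smooth and has gradient $y-\Pi(y)$, where $\Pi$ is the nearest point projection. Compose it with a smooth nondecreasing function that is the identity near $0$ and is constant beyond a small positive number. This gives $\rho\in C^\infty(\R^l)$ with compactly supported gradient, equal to $\frac12\dist(\cdot,N)^2$ on an open set $U\supset N$, and bounded below by a positive constant outside $U$. We extend $A$ to $\R^l$ by
\[
A(y)(\xi,\zeta)=D^2(\nabla\rho)(y)(\xi,\zeta).
\]
On $U$ this is $-D^2\Pi(y)(\xi,\zeta)$, the usual expression for the second fundamental form in \eqref{hm}. The extension is bounded and Lipschitz, so
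\begin{equation}\label{A}
|A(y)(\xi,\xi)|\lesssim|\xi|^2,\qquad
|A(y)(\xi,\xi)-A(z)(\zeta,\zeta)|\lesssim(|\xi|+|\zeta|)|\xi-\zeta|+|\xi|^2|y-z| .
\end{equation}
The next lemma includes a drift $v$, for use in Section 4.

\begin{lemma}\label{inv}
There is $\epsilon_1>0$ with the following property. If $d_0:\R^n\to N$, $\|v\|_{Z_T}+\|d\|_{X_T}\le\epsilon_1$ and
\[
d=\tilde d_0+\bS f,\qquad f=A(d)(\nabla d,\nabla d)-v\cdot\nabla d,
\]
then $d$ takes its values in $N$.
\end{lemma}

\begin{proof}
On $U$ we have $|\nabla\rho|^2=2\rho$. Differentiating once and then twice in a direction $\xi$ gives
\[
\nabla\rho\cdot\xi=\nabla\rho\cdot D^2\rho\,\xi,\qquad D^2\rho(\xi,\xi)=|D^2\rho\,\xi|^2+\nabla\rho\cdot A(\xi,\xi).
\]
Put $h=\nabla\rho(d)\cdot f-D^2\rho(d)(\nabla d,\nabla d)$ and $q_i=D^2\rho(d)\,\partial_id$. At points where $d\in U$,
\[
h=-\sum_i\big(|q_i|^2+v_i\,\nabla\rho(d)\cdot q_i\big)\le\tfrac14|v|^2|\nabla\rho(d)|^2=\tfrac12|v|^2\rho(d).
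\]
At the other points, $|h|\lesssim|\nabla d|^2+|v|^2$ and $\rho(d)\gtrsim1$. Thus $h\le C\rho(d)(|\nabla d|^2+|v|^2)$ everywhere. By \eqref{prod} we have $f\in Y_T$, so \eqref{ito} applies. Since $\rho(d_0)=0$, it gives
\[
\rho(d)=\bS h\le C\,\bS\big(|\nabla d|^2+|v|^2\big)\,\sup\rho(d)\le C'\epsilon_1^2\,\sup\rho(d).
\]
The function $\rho$ is bounded, so $\rho(d)\equiv0$ if $C'\epsilon_1^2<1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $0<R\le\infty$ and $a=[u_0]_{\BMO_R}$. We solve for the source term. For $f\in Y_T$ set
\[
u_f=\tilde u_0+\bS f,\qquad \bT f=A(u_f)(\nabla u_f,\nabla u_f).
\]
The map $u_f$ is bounded, and Lemmas \ref{data} and \ref{lin} give
\begin{equation}\label{uf}
\|u_f\|_{X_T}\lesssim a+\|f\|_*,\qquad \|u_f-u_g\|_\infty+\|u_f-u_g\|_{X_T}\lesssim\|f-g\|_* .
\end{equation}
By \eqref{prod} and \eqref{A}, there is a constant $K\ge1$ such that
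\begin{equation}\label{contr}
\|\bT f\|_*\le K(a+\|f\|_*)^2,\qquad \|\bT f-\bT g\|_*\le K\delta\,\|f-g\|_*
\end{equation}
whenever $a,\|f\|_*,\|g\|_*\le\delta\le1$. Fix $\delta=1/(4K)$. If $a\le\delta$, then $\bT$ is a contraction of the ball $\{\|f\|_*\le\delta\}$ into itself. Its fixed point satisfies $\|f\|_*\le\frac12(a+\|f\|_*)$, that is, $\|f\|_*\le a$. Hence $\|u_f\|_{X_T}\le C_0a$.

Choose $\epsilon_0\le\delta$ with $C_0\epsilon_0\le\epsilon_1$. If $a\le\epsilon_0$, then Lemma \ref{inv} with $v=0$ shows that $u_f$ is $N$-valued, so it solves \eqref{hm}.

Let $u$ be any solution with $\|u\|_{X_T}\le C_0\epsilon_0$, and put $g=A(u)(\nabla u,\nabla u)$. Then $u=u_g$, $\bT g=g$ and $\|g\|_*\lesssim(C_0\epsilon_0)^2$. After decreasing $\epsilon_0$, we have $\|g\|_*\le\delta$, so $g=f$ and $u=u_f$. Finally, if $u_0\in\VMO$, then $a\le\epsilon_0$ for small $R$.
\end{proof}

\begin{remark}
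Lemma \ref{cubes} serves only to translate into the norms of the introduction. It can be omitted if one takes $a=\sup_{x,\,t\le T}(\Var_tu_0)^{1/2}$ and uses $\||g|^2\|_*^{1/2}$ in place of $\|g\|_{Z_T}$. Then \eqref{prod} holds with constant $1$, and \eqref{var} gives $\|\nabla H_s\phi\|_\infty\le(2s)^{-1/2}\|\phi\|_\infty$. All constants in this section then depend on $N$ alone, so the smallness threshold for the variance is independent of $n$.
\end{remark}

\section{Proof of Theorems \ref{t3} and \ref{t4}}

Write $\bD=\bP\nabla\cdot{}$. Since $\bP=I+\nabla(-\Delta)^{-1}\nabla\cdot{}$ and $(-\Delta)^{-1}=\int_0^\infty H_\sigma\,d\sigma$, this operator acts on a bounded matrix field $W$ by
\begin{equation}\label{D}
\bD W=\nabla\cdot W+\sum_{i,j}\int_0^\infty\nabla\partial_i\partial_jH_\sigma W_{ij}\,d\sigma .
\end{equation}
For a test function $\varphi$ we have $\|\nabla^3H_\sigma\varphi\|_1\le C_\varphi\min(1,\sigma^{-3/2})$. Thus $\langle\bD W,\varphi\rangle$ is the integral of $W$ against an $L^1$ function. By Fubini's theorem, for $f\in Y_T$,
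\[
\int_0^tH_{t-s}\bP\nabla\cdot f(s)\,ds=\bD\,\bS f(t).
\]
So the Duhamel term for the velocity is $\bD$ applied to a function that Lemma \ref{lin} already controls. This gives a short proof of the estimate of Koch--Tataru \cite[Lemma 3.2]{KT}.

\begin{lemma}\label{KT}
For matrix valued $f\in Y_T$ we have $\|\bD\,\bS f\|_{Z_T}\lesssim\|f\|_*$.
\end{lemma}

\begin{proof}
Let $W=\bS f$. From \eqref{D} and $\|\nabla^kG_s\|_1\lesssim s^{-k/2}$ for $k=1,3$, we get
\[
\|\bD H_s\phi\|_\infty\lesssim\Big(s^{-1/2}+\int_0^\infty(s+\sigma)^{-3/2}\,d\sigma\Big)\|\phi\|_\infty\lesssim s^{-1/2}\|\phi\|_\infty .
\]
Hence the computation \eqref{grad} holds with $\bD$ in place of $\nabla$, and $\sqrt t\,\|\bD W(t)\|_\infty\lesssim\|f\|_*$.

Now fix $x$ and $r\le R$. Take a cut-off $0\le\eta\le1$ that equals $1$ on $B_{2r}(x)$, is supported in $B_{3r}(x)$ and satisfies $|\nabla\eta|\lesssim1/r$. At each fixed time, $\|\bD(\eta W)\|_2\lesssim\|\nabla(\eta W)\|_2$, because $\bP$ is an orthogonal projection in $L^2$. By scaling, $\int_0^\infty|\nabla^3G_\sigma(z)|\,d\sigma\lesssim|z|^{-n-1}$. So \eqref{D} gives $|\bD((1-\eta)W)|\lesssim\|W\|_\infty/r$ on $B_r(x)$. Together,
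\[
\int_{B_r(x)}|\bD W(t)|^2\lesssim\int_{B_{3r}(x)}|\nabla W(t)|^2+r^{n-2}\|W\|_\infty^2 .
\]
Integrate over $0<t<r^2$, and cover $B_{3r}(x)$ by a bounded number of balls of radius $r$. By Lemma \ref{lin},
\[
r^{-n}\int_{P_r(x)}|\bD W|^2\lesssim\|\nabla W\|_{Z_T}^2+\|W\|_\infty^2\lesssim\|f\|_*^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
Let $0<R\le\infty$ and $N=S^2$. For $S^2$-valued $d$ we have $A(d)(\nabla d,\nabla d)=|\nabla d|^2d$. For $f=(f_1,f_2)\in Y_T$, with values in $\R^{n\times n}\times\R^3$, set
\begin{gather*}
u_f=\tilde u_0-\bD\,\bS f_1,\qquad d_f=\tilde d_0+\bS f_2,\\
\bT f=\big(u_f\otimes u_f+\nabla d_f\otimes\nabla d_f,\ \ A(d_f)(\nabla d_f,\nabla d_f)-u_f\cdot\nabla d_f\big).
\end{gather*}
With $a$ as in the theorems, $d_f$ satisfies \eqref{uf}. Lemmas \ref{data} and \ref{KT} give
\[
\|u_f\|_{Z_T}\lesssim a+\|f\|_*,\qquad\|u_f-u_g\|_{Z_T}\lesssim\|f-g\|_* .
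\]
The new terms in $\bT$ are quadratic in $(u_f,\nabla d_f)$ with constant coefficients. So \eqref{prod} and \eqref{A} again yield \eqref{contr}, with a new constant $K$. As in Section 3, for $a\le\delta=1/(4K)$ there is a unique fixed point with $\|f\|_*\le\delta$, and
\[
\|u_f\|_{Z_T}+\|d_f\|_{X_T}\le C_0a .
\]
If $a\le\epsilon_0\le\min(\delta,\epsilon_1/C_0)$, then Lemma \ref{inv} with $v=u_f$ gives $|d_f|=1$. Thus $(u_f,d_f)$ satisfies \eqref{mild}. By \eqref{D}, $\bD W$ is divergence free and differs from $\nabla\cdot W$ by a gradient, which supplies the constraint $\nabla\cdot u_f=0$ and the pressure in \eqref{lc}.

Conversely, let $(u,d)$ be a solution with $\|u\|_{Z_T}+\|d\|_{X_T}\le C_0\epsilon_0$. The pair $g$ of source terms in \eqref{mild} satisfies $(u,d)=(u_g,d_g)$, $\bT g=g$ and $\|g\|_*\lesssim(C_0\epsilon_0)^2$. For small $\epsilon_0$ this forces $g=f$. Finally, data in $\VMO^{-1}\times\VMO$ satisfy $a\le\epsilon_0$ for small $R$.
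\end{proof}

\end{document}
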